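\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ca}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\renewcommand{\k}{\mf{k}}
\renewcommand{\l}{\mf{l}}
\newcommand{\p}{\mf{p}}
\newcommand{\m}{\mf{m}}
\renewcommand{\a}{\mathsf{a}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\tr}{\on{tr}}
\newcommand{\rk}{\on{rk}}
\newcommand{\dist}{\on{dist}_A}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Integration near a point with semisimple isotropy]{On the integration of Poisson structures near a point with semisimple isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

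\begin{abstract}
We study Lie's Third Theorem for a smooth Poisson structure near a point whose isotropy Lie algebra $\g$ is semisimple. If $\g$ has no Hermitian factor, we show that every such Poisson structure is integrable near the point if and only if $\g$ has real rank at most two. We also settle the question for all simple Lie algebras other than $\mf{so}(n,2)$, $n\ge 3$. The proof controls the Crainic--Fernandes obstructions directly, and applies to Poisson structures that are not linearizable.
\end{abstract}
\maketitle

\section{Introduction}
Almeida and Molino \cite{AM} discovered that a Lie algebroid need not come from a Lie groupoid. The full obstruction was found by Crainic and Fernandes \cite{CF03}: the \emph{monodromy groups}, which are homomorphic images of the second homotopy groups of the leaves, have to be locally uniformly discrete. Meinrenken \cite{Me} explained these groups by a clutching construction for transitive Lie algebroids over $2$-spheres. The criterion involves every sphere in every leaf. It is difficult to verify near a singular point, where the leaves can be noncompact and can accumulate on each other. Shrinking the manifold need not help, since the offending spheres may converge to the point.

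It is therefore natural to ask when the first order data at a point exclude the obstructions. We say that a Lie algebra $\g$ \emph{forces integrability} if, whenever a smooth Poisson manifold has isotropy Lie algebra $\g$ at a point, some open neighborhood of that point integrates to a (possibly non-Hausdorff) symplectic groupoid.

Compact semisimple Lie algebras have this property, by Conn's linearization theorem \cite{Co85}. A direct proof of this fact is the main step in the geometric proof of Conn's theorem by Crainic and Fernandes \cite{CF11}. The real Lie algebra $\mf{sl}(2,\mathbb{C})$ has it too, by the linearization theorem of M\u{a}rcu\c{t} and Zeiser \cite{MaZ}. Analytic Poisson structures with semisimple linear part are always linearizable \cite{Co84}. In the smooth category, however, Weinstein showed that linearization fails for $\mf{sl}(2,\R)$ and for every semisimple Lie algebra of real rank at least two \cite{We83,We87}. We will see that the threshold for integrability is a different one.

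\medskip
\noindent{\bf Theorem.} \emph{A real semisimple Lie algebra without Hermitian factors forces integrability if and only if its real rank is at most two.}
\medskip

The positive statement includes $\mf{sl}(3,\R)$, $\mf{sl}(3,\mathbb{C})$, $\g_{2(2)}$, $\mf{e}_{6(-26)}$ and $\mf{sp}(n,2)$, to all of which Weinstein's counterexamples apply.

The Theorem is a special case of a more precise result. Let $\g=\k\oplus\p$ be a Cartan decomposition with involution $\theta$, and put $\k'=[\k,\k]$. Define
\[ r_-(\g)=\max_\h\ \dim \h/(\h\cap\k'),\qquad r_+(\g)=\rk_\R\g+\dim\k/\k', \]
where $\h$ ranges over the $\theta$-stable Cartan subalgebras. Then $\rk_\R\g\le r_-\le r_+$. The absence of Hermitian factors means that $\k'=\k$, and in this case the three numbers agree.

\begin{theorem}\label{th:main}
Let $\g$ be a real semisimple Lie algebra.
\begin{enumerate}
\item[(a)] If $r_+(\g)\le 2$, then $\g$ forces integrability.
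\item[(b)] Suppose $\k'=\k$, with no condition on the real rank. A Poisson structure with isotropy $\g$ at a point is integrable near that point, provided that all nearby isotropy Lie algebras have dimension at least $\rk\g$.
\item[(c)] If $r_-(\g)\ge3$, there is a Poisson structure near $0\in\g^*$ which agrees with the linear one to infinite order at $0$, and for which no neighborhood of $0$ is integrable.
\end{enumerate}
\end{theorem}

Here is an outline of the proof of (a) and (b). Small monodromy elements persist on nearby leaves, so it is enough to bound the monodromy on a dense set of leaves. In the linear model, a generic coadjoint orbit retracts onto its set of normal elements; this is the gradient flow of Kempf and Ness \cite{KN,Ne}, which was used for $\mf{sl}(2,\mathbb{C})$ in \cite{MaZ}. For a nonlinear structure $\pi$ the singular leaves are displaced, and no linear model is accurate at all scales. We therefore flow down a function built from $\pi$ itself, the sum of the square roots of its singular values. This function detects every scale on which $\pi$ degenerates.

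On almost every leaf, the flow pushes each sphere into a submanifold that we call the \emph{core}. Up to a covering, the core is fibered by orbits of a compact group, and the tangent bundle of the base is spanned by $r_+(\g)$ vector fields. Since $S^2$ is not parallelizable, the base is contractible when $r_+\le2$. The monodromy then comes from a compact orbit, where it is an integral lattice. A last argument shows that parallel transport cannot make this lattice small.

Part (c) uses Weinstein's idea \cite{We87} of inserting a Poisson structure in the split directions of a Cartan subalgebra. In three such directions there is room for spherical leaves.

\section{Reminders on paths and monodromy}\label{sec:rem}
By Weinstein's splitting theorem \cite{We83}, we may assume that the point in question is a zero of $\pi$. So let $\pi$ be defined near the closed unit ball of $\g^*$, where $\g$ carries an inner product and $d=\dim\g$.

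\subsection{Paths}
The cotangent Lie algebroid $A$ is a trivial bundle with fiber $\g$. Regarding $a,b\in\g$ as linear functions, we write
\[ \pi_x(a,b)=\{a,b\}(x),\qquad \a_x(a)=\pi_x(a,\cdot),\qquad [a,b]_x=d_x\{a,b\}\in\g. \]
The isotropy Lie algebra at $x$ is $\g_x=\ker\pi_x$, with the bracket $[\cdot,\cdot]_x$. The Jacobi identity reads
\begin{equation}\label{eq:jac}
\pi_x([a,b]_x,c)+\pi_x([b,c]_x,a)+\pi_x([c,a]_x,b)=0.
\end{equation}
An $A$-path is a solution of $\dot x=\a_x(u(t))$. We call $u(t)$ its \emph{control} and $\int|u|\,dt$ its length. This defines a distance $\dist$ on each leaf and on its coverings. For a function $F$ on a leaf, we abbreviate $dF(\a_x(u))$ to $dF(u)$. Along an $A$-path, \eqref{eq:jac} gives
\begin{equation}\label{eq:evol}
\tfrac{d}{dt}\pi_x(a,b)=\pi_x([u,a]_x,b)+\pi_x(a,[u,b]_x).
\end{equation}
Thus $\pi$ is invariant under the \emph{parallel transport} $\dot\xi=-[u,\xi]_x$.

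A point is \emph{regular} if the rank of $\pi$ is constant near it. The regular points form an open dense union of leaves, and their isotropy Lie algebras are abelian. On a regular leaf, parallel transport of the isotropy is the canonical flat connection of \cite[Section 3]{Me}.

Let $\phi_u$ be the time one flow of the constant control $u$. There is $\varrho>0$ such that, for $|x|\le 3/4$, the map $u\mapsto\phi_u(x)$ on the ball $|u|\le4\varrho$ is the base map of a Lie algebroid morphism from the tangent bundle of this ball to $A$ \cite{CF03,CMS}. The morphism is given by a matrix which depends smoothly on $(x,u)$ and equals the identity at $u=0$. At a zero of $\pi$, it is a Maurer--Cartan form in exponential coordinates. For small $\varrho$ we obtain:
\begin{itemize}
\item[(E1)] An $A$-path from $x$ of length $l\le\varrho$ lifts to a path in $\g$ starting at $0$. If the lift ends at $u$, then $|u|\le 2l$, and the path is $A$-homotopic to the one with constant control $u$.
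\item[(E2)] $\dist(\phi_u(x),\phi_{u'}(x))\le2|u-u'|$.
\item[(E3)] If $\phi_u(x)=x$, then $u\in\g_x$.
\end{itemize}
The last statement holds because the velocity of the path solves a linear differential equation, so that $\phi_u(x)-x=(1+O(|u|))\,\a_x(u)$.

\subsection{Monodromy}
For an open subset $U$, let $\Lambda_x(U)$ be the set of central elements of $\g_x$ whose constant path is $A$-homotopic in $U$ to the trivial path. The theorem of Crainic and Fernandes \cite{CF03} says that $A|_U$ is integrable if and only if the norms of the nonzero elements of these groups are locally bounded away from $0$.

If $x$ is regular, then $\Lambda_x(U)$ is the image of the monodromy map $\pi_2(L,x)\to\g_x$, where $L$ is the leaf of $U$ through $x$. The monodromies of freely homotopic spheres are related by parallel transport. For the Atiyah algebroid of a principal torus bundle, the monodromy lies in the integral lattice of the torus; see \cite[Sections 4 and 5]{Me}.

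\begin{lemma}\label{lem:dense}
Let $U$ be an open subset of the ball of radius $1/2$. Suppose that for a dense set of regular points $x\in U$, all nonzero elements of $\Lambda_x(U)$ have norm greater than $1$. Then $A|_U$ is integrable.
\end{lemma}
\begin{proof}
Suppose $\xi\in\Lambda_x(U)$ and $0<|\xi|<\min(1,\varrho/2)$. Choose an $A$-homotopy with controls $u(t,\tau)$ from the trivial path to $\xi$. Apply the same controls at a point $x'$ of the dense set, close to $x$. The end points now move with $\tau$, along an $A$-path whose length tends to $0$ as $x'\to x$. The path with control $\xi$, followed by the reverse of this short path, is null-homotopic.

By (E1), this loop is $A$-homotopic in $U$ to a path with constant control $\xi'$ close to $\xi$. By (E3), $\xi'\in\g_{x'}$. So $\xi'\in\Lambda_{x'}(U)$ and $0<|\xi'|<1$, a contradiction.
\end{proof}

\subsection{Semisimple isotropy}
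From now on $\pi_0=0$, and $[\cdot,\cdot]_0$ is the bracket of a semisimple Lie algebra $\g$. Let $B$ be the Killing form, $G$ the adjoint group, and $K\subset G$ the subgroup with Lie algebra $\k$. Put $a^*=-\theta a$, and use the inner product $\langle a,b\rangle=B(a,b^*)$. Then $\ad a^*$ is the transpose of $\ad a$. We write $\mu(a)=[a,a^*]\in\p$, and call $a$ \emph{normal} if $\mu(a)=0$. Note that
\begin{equation}\label{eq:mu}
\langle[u,a],a\rangle=\langle u,\mu(a)\rangle .
\end{equation}

The smooth Levi decomposition of Monnier and Zung \cite[Theorem 1.1]{MoZ} applies to any compact semisimple subalgebra of the isotropy. For $\k'$, it provides coordinates in which
\begin{equation}\label{eq:levi}
\{k,a\}=[k,a]\qquad\text{for all } k\in\k',\ a\in\g.
\end{equation}
The compact simply connected group $K'$ with Lie algebra $\k'$ then acts linearly, preserving $\pi$ and its leaves.

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $\pi_x$. If $\sigma_i>\sigma_{i+1}$, let $\mf{e}_i(x)\subset\g$ be the span of the singular vectors of index greater than $i$. Put
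\[ f(x)=\sum_i\sigma_i(x)^{1/2},\qquad U_\delta=\{f<\delta\}. \]
The function $f$ is $K'$-invariant, comparable to $|x|^{1/2}$ near $0$, and smooth on each leaf. We only consider $U_\delta$ within a small ball around $0$.

Let $\Pi$ be the spectral projection for a group of singular values that is separated from the others, and let $f_\Pi$ be the corresponding part of the sum. By \eqref{eq:evol},
\begin{equation}\label{eq:df}
df_\Pi(u)=\tr\big(\Pi\,|\pi_x|^{1/2}\,[u,\cdot]_x\big),\qquad\text{so}\qquad |df_\Pi(u)|\le C f_\Pi\,|u|.
\end{equation}
Singular values are Lipschitz functions of $x$. So if those in the group are at least $\sigma>0$, we also have
\begin{equation}\label{eq:lip}
|df_\Pi(u)|\le C\sigma^{-1/2}|\a_x(u)|.
\end{equation}

\section{Limits of the Poisson tensor}\label{sec:lim}
\subsection{Flags}
For a regular point $x\neq0$ of rank $2m$, define
\[ \kappa(x)=\Big(\frac{\pi_x}{|\pi_x|},\dots,\frac{\pi_x^m}{|\pi_x^m|}\Big). \]
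It lies in the product of the unit spheres of $\wedge^{2k}\g^*$, $k\le m$. Let $\mathbb{S}$ be the disjoint union of these products over all $m$. The group $\on{GL}(\g)$ acts on $\mathbb{S}$. By \eqref{eq:evol}, the derivative of $\kappa$ along the control $u$ is the infinitesimal action of $-[u,\cdot]_x$.

Let $\ca{Z}\subset\mathbb{S}$ be the compact set of all limits $z=(z_k)=\lim\kappa(x_n)$, for sequences of regular points $x_n\to0$. Such limits are complete skew forms, as in \cite{Th}. We describe them concretely.

After passing to a subsequence, the nonzero singular values of $\pi_{x_n}$ fall into blocks of sizes $\lambda_1\gg\dots\gg\lambda_p$. Ratios within a block stay bounded, and $\lambda_{j+1}/\lambda_j\to0$. Let $\h^n_j$ be the span of the kernel and of the singular vectors in the blocks $j,\dots,p$. We may assume that these spaces converge to a flag
\[ \g=\h_1\supset\h_2\supset\dots\supset\h_{p+1}, \]
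and that $\pi_{x_n}/\lambda_j$, restricted to $\h_j^n$, converges to a skew form $\omega_j$ on $\h_j$ with kernel $\h_{j+1}$. Up to a scalar, the tensors $z_k$ for the $j$-th block are
\begin{equation}\label{eq:zk}
\on{vol}_j\wedge\,\omega_j^{\,i},\qquad 1\le i\le\tfrac12\dim\h_j/\h_{j+1},
\end{equation}
where $\on{vol}_j$ is a volume form on $\g/\h_j$. Hence the stabilizer $\g_z\subset\g$ of $z\in\mathbb{S}$ consists of the elements that preserve the flag and act on each $\omega_j$ by a scalar.

\begin{lemma}
Each $\h_j$ is a subalgebra of $\g$, and $\omega_j$ is a $2$-cocycle on it. The subalgebra $\h_{p+1}$ is abelian.
\end{lemma}
\begin{proof}
For unit vectors $a,b\in\h_j^n$, \eqref{eq:jac} gives $\pi([a,b]_{x_n},\cdot)=O(\lambda_j)$. So the component of $[a,b]_{x_n}$ orthogonal to $\h^n_j$ tends to $0$. Dividing \eqref{eq:jac} by $\lambda_j$, for $a,b,c\in\h_j^n$, gives the cocycle condition. Finally, $\h_{p+1}$ is the limit of the abelian algebras $\g_{x_n}$.
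\end{proof}

We now define elements $w_1,w_2,\dots$ of $\g$. Suppose that $w_1,\dots,w_{j-1}$ are commuting semisimple elements. Write their common centralizer as $\m_j=\l_j\oplus\mf{c}_j$, with derived algebra $\l_j$ and center $\mf{c}_j$. Suppose also that $\l_j\subset\h_j\subset\m_j$. By the Whitehead lemma,
\[ \omega_j=B(w_j,[\cdot,\cdot])+\beta_j, \]
where $w_j\in\l_j$ and $\beta_j$ is a skew form on $\h_j\cap\mf{c}_j$. Hence
\begin{equation}\label{eq:next}
\h_{j+1}=\l_j^{w_j}\oplus\ker\beta_j,
\end{equation}
where the superscript denotes the centralizer. If $w_j$ is semisimple, the assumptions hold for $j+1$ and we continue. Otherwise we stop.

We call $z$ \emph{semisimple} if $w_1,\dots,w_p$ are all semisimple, and \emph{normal} if they are all normal. Whenever $w_1,\dots,w_{j-1}$ are normal, the spaces $\m_j,\l_j,\mf{c}_j$ are $\theta$-stable, and $\l_j\perp\mf{c}_j$.

\begin{lemma}\label{lem:stab}
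Let $z\in\ca{Z}$.
\begin{enumerate}
\item[(a)] If $z$ is semisimple, then $\g_z=\m_{p+1}$ is a Cartan subalgebra, and it annihilates all the $z_k$. It is $\theta$-stable if $z$ is normal.
\item[(b)] If $z$ is not semisimple, then $\g_z$ contains a nonzero nilpotent element.
\item[(c)] If a Cartan subalgebra annihilates all the $z_k$, then it contains all the $w_j$. Hence $z$ is semisimple, with this Cartan subalgebra as its stabilizer.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\m_j$ preserves $\h_1,\dots,\h_j$ and annihilates $\omega_1,\dots,\omega_{j-1}$. An element $a\in\m_j$ acts on $\omega_j$ by replacing it with $B([a,w_j],[\cdot,\cdot])$. If $w_j$ is semisimple, then $[a,w_j]\in\R w_j$ forces $[a,w_j]=0$.

In case (a), induction gives $\g_z=\m_{p+1}$. This algebra has full rank, and it is abelian since $\l_{p+1}\subset\h_{p+1}$. It preserves the nondegenerate forms on the spaces $\h_j/\h_{j+1}$, so it annihilates the tensors \eqref{eq:zk}.

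In case (b), let $w_j$ be the first element that is not semisimple. Its nilpotent part lies in $\m_j$, annihilates $\omega_j$, and centralizes $\h_{j+1}$ by \eqref{eq:next}. So it lies in $\g_z$.

For (c), suppose inductively that the Cartan subalgebra lies in $\m_j$. It annihilates $\on{vol}_j$ and $\on{vol}_j\wedge\,\omega_j$, hence also $\omega_j$. So it commutes with $w_j$, and therefore contains it.
\end{proof}

\subsection{Directions of descent}
\begin{lemma}\label{lem:desc}
Suppose that $z=\lim\kappa(x_n)$ is not normal, and let $w_j$ be the first element that is not normal. Let $\xi_1,\dots,\xi_q\in\m_j$ commute with $w_j$, where $q\ge0$. Let $t>0$, and put $u=t\mu(w_j)+\sum\mu(\xi_i)$. Then there are controls $u_n\to u$ with
\[ |\a_{x_n}(u_n)|=O(\lambda_j),\qquad \lim_{n\to\infty}\lambda_j^{-1/2}\,df(u_n)<0. \]
\end{lemma}
\begin{proof}
We have $u\in\l_j\cap\p\subset\h_j$. Take $u_n\in\h_j^n$, so that the first estimate holds. By \eqref{eq:lip}, the blocks preceding the $j$-th contribute $o(\lambda_j^{1/2})$ to $df(u_n)$. Let $X=\ad w_j$, acting on $\l_j$. On this space $|\omega_j|=|X|$. By \eqref{eq:df}, the limit equals
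\[ \tr\big(|X|^{1/2}\ad u\big)=-\tfrac12\tr\Big(\big(|X^T|^{1/2}-|X|^{1/2}\big)\ad u\Big), \]
where we conjugated by $\theta$ to obtain the second form.

Let $Y$ commute with $X$, and let $s_i$ be the singular values of $X$. Write $Y'$ and $Y''$ for the matrices of $Y$ in the left and the right singular bases. Then $Y'_{ik}s_k=s_iY''_{ik}$, and therefore
\[ \tr\Big(\big(|X^T|^{1/2}-|X|^{1/2}\big)[Y,Y^T]\Big)=\sum_{i,k}\big((Y'_{ik})^2-(Y''_{ik})^2\big)\big(s_i^{1/2}-s_k^{1/2}\big)\ge0. \]
This applies to $Y=\ad\xi_i$. For $Y=X$, the trace is $\tr\big((P^{1/2}-Q^{1/2})(P^2-Q^2)\big)$ with $P=|X^T|$ and $Q=|X|$. Expanding in eigenbases of $P$ and $Q$ shows that it is positive, since $P\ne Q$.
\end{proof}

\section{The core of a leaf}\label{sec:core}
\subsection{A map to the space of Cartan subalgebras}
Let $\ca{C}$ be the manifold of Cartan subalgebras of $\g$. It is a locally closed submanifold of a Grassmannian, consisting of finitely many $G$-orbits. The $\theta$-stable ones form a finite union $\ca{O}$ of $K$-orbits.

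For $\h\in\ca{C}$, let $\xi_1,\dots,\xi_q\in\h$ be the real and imaginary parts of its coroots, and put $e(\h)=\sum|\xi_i|^2$. By \eqref{eq:mu}, the derivative of $e$ under the action of $-u$ is $-2\langle u,\sum\mu(\xi_i)\rangle$. It vanishes on $\ca{O}$, where the second derivative along $u\in\p$ is $4\sum|[u,\xi_i]|^2$. So $e$ has a nondegenerate minimum along $\ca{O}$.

We restrict $e$ to a $K$-invariant tubular neighborhood $\ca{C}'$ of $\ca{O}$, and subtract a locally constant function, so that $e$ becomes the fiberwise squared norm. Fix $\eta>0$ such that $\{e\le2\eta\}$ is compact.

For $z\in\mathbb{S}$, consider the quadratic form $a\mapsto|a\cdot z|^2$ on $\g$. Suppose that its $\rk\g$ smallest eigenvalues are separated from the others, and that the span of their eigenvectors is close to $\ca{C}$. Project this span to $\ca{C}$, using a $K$-equivariant tubular neighborhood. This defines a smooth $K$-equivariant map $\gamma$ from an open subset of $\mathbb{S}$ to $\ca{C}$. It satisfies $\gamma(z)=\g_z$ whenever $\g_z$ is a Cartan subalgebra.

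By Lemma \ref{lem:stab}, the non-semisimple elements of $\ca{Z}$ form a closed set, and
\[ \ca{Z}'=\{z\in\ca{Z} \text{ semisimple}\mid \g_z\in\ca{C}',\ e(\g_z)\le2\eta\} \]
is compact. Choose a $K'$-invariant open neighborhood $\mathbb{S}'$ of $\ca{Z}'$ whose closure lies in $\gamma^{-1}(\ca{C}')$ and meets $\ca{Z}$ only in semisimple elements.

For a regular leaf $L$ of $U_\delta$, we abbreviate $\gamma\circ\kappa$ and $e\circ\gamma\circ\kappa$ to $\gamma$ and $e$. Put
\[ N=\{x\in L\mid\kappa(x)\in\mathbb{S}',\ e(x)\le\eta\},\qquad C=\{x\in N\mid e(x)=0\}. \]
We call $C$ the \emph{core} of $L$. As $\delta\to0$, the values of $\kappa$ approach $\ca{Z}$ uniformly. This has three consequences for small $\delta$.

First, $N$ is closed in $L$, because $e>2\eta$ on $\ca{Z}\cap\partial\mathbb{S}'$. Second, $\gamma$ is $G$-equivariant on the orbits of semisimple elements of $\ca{Z}$. So, uniformly on $N$,
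\begin{equation}\label{eq:gauss}
d\gamma(u)=-u\cdot\gamma(x)+o(1)|u|\qquad(\delta\to0).
\end{equation}
Thus $\gamma$ is a submersion, $C$ is a $K'$-invariant submanifold, and $\partial N=\{e=\eta\}$. Third, a limit of points $x_n\to0$ lying outside the interior of $N$ is never normal.

By \eqref{eq:gauss}, the radial paths in $\ca{C}'$ can be lifted with bounded controls depending smoothly on the point. By \eqref{eq:df}, $f$ changes by a bounded factor along such a lift. We obtain:

\begin{lemma}\label{lem:retr}
There is a constant $C_0\ge1$ such that, for small $\delta$, the inclusion of $N\cap U_{\delta/C_0}$ in $L$ is homotopic to a map into the core.
\end{lemma}

\subsection{Spheres in the core}
The hypotheses of Theorem \ref{th:main}(a) and (b) enter only in the next statement.

\begin{proposition}\label{prop:core}
Assume one of these hypotheses, and let $\delta$ be small. Every sphere in the core is freely homotopic to a sphere in an orbit $K'\cdot y$. The monodromy of the latter is an element $\xi_0\in\k'\cap\g_y$ with $\exp\xi_0=1$ in $K'$.
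\end{proposition}
\begin{proof}
Let $\hat C$ be the universal cover of a component of $C$. The action of $K'$ lifts to it.

In case (b), we have $\dim L\le\dim\ca{C}$, so $\gamma$ is a local diffeomorphism. The orbits of $K'$ in $\ca{O}$ are open, hence so are those in $\hat C$. Thus $\hat C$ is a single orbit.

In case (a), put $\mf{a}(x)=\gamma(x)\cap\p$ and $E_x=\{u\in\g\mid\a_x(u)\in T_xC\}$. The space $E_x$ contains $\k'$. By \eqref{eq:gauss}, orthogonal projection maps it isomorphically onto $\k\oplus\mf{a}(x)$. On $\hat C$, the map $\gamma$ lifts equivariantly to a finite cover $K/Z_K(\h)$ of a component of $\ca{O}$, and over this cover the bundle $\mf{a}$ has an invariant frame. Add to it a basis of the center of $\k$. We obtain at most $r_+(\g)\le2$ invariant vector fields on $\hat C$ that span the normal spaces to the orbits.

It follows that all stabilizers act trivially on their slices. So $\hat C\to\hat C/K'$ is a fiber bundle over a simply connected manifold, whose tangent bundle is spanned by at most two vector fields. The base has dimension at most two and is not $S^2$, hence it is contractible.

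In both cases, every sphere in $\hat C$ is homotopic to a sphere in an orbit $K'/T$, and this orbit is simply connected. So $T$ is connected. It is a torus, since its Lie algebra lies in the abelian algebra $\g_y$. By \eqref{eq:levi}, the constant sections from $\k'$ define a morphism from the Atiyah algebroid of $K'\to K'/T$ to $A$. The monodromy therefore lies in the integral lattice of $T$.
\end{proof}

\section{Deformation into the core}\label{sec:flow}
\subsection{Null leaves}
Call a point \emph{null} if it is the initial point of an $A$-path $x(t)$, $t\ge0$, in the ball of radius $1/2$, with the following properties: the control is bounded, and $x(t)$ converges exponentially to a point $s$ such that $\g_s$ has a nonzero semisimple ideal. If one point of a leaf of $U_\delta$ is null, then all its points are. For the linear structure on $\mf{sl}(2,\R)^*$, the null points form the nilpotent cone.

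We will use the following coordinates near a point $s$ with $\g_s=\l\oplus\mf{r}$, where $\l$ is a semisimple ideal. The splitting theorem gives symplectic coordinates $q$ and transverse coordinates $y\in\g_s^*$, centered at $s$. We take $d_sy$ to be restriction to $\g_s$, and $d_sq$ to span $\g_s^\perp$. Write $w\in\l^*$ for the $\l$-component of $y$.

Given $k$, the formal Levi decomposition \cite{Wa} (see also \cite{DZ}) lets us arrange that all brackets with the components of $w$ are those of the linear structure, up to errors $O(|y|^k)$. For an invariant polynomial $P$ on $\l^*$, we then have
\begin{equation}\label{eq:cas}
\text{the Hamiltonian vector field of $P(w)$ is } O(|y|^k).
\end{equation}

\begin{proposition}\label{prop:null}
The set of null points has measure zero.
\end{proposition}
\begin{proof}
It suffices to consider paths with $|u|\le1$ and $|x(t)-s|\le Me^{-t/M}$, for a fixed integer $M\ge1$ and a fixed rank $m$ of $\pi_s$. Let $k$ be a large integer, to be chosen in terms of $M$ and $\pi$.

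For each admissible $s$, let $p_s$ be the quadratic Casimir of $\l$ in the coordinates above, extended smoothly to the ball. At a nearby point of rank $m$ the transverse Poisson structure vanishes, so $w=O(|y|^k)$ there. Hence, for some integer $M'$:
\begin{itemize}
\item $\|p_s\|_{C^3}\le M'$, and some second directional derivative of $p_s$ at $s$ has modulus at least $1/M'$;
\item the Hamiltonian vector field of $p_s$ is bounded by $M'|x-s|^k$;
\item $|p_s(s')|\le M'|s'-s|^k$ for all points $s'$ of rank $m$.
\end{itemize}
By countability, we may also fix $M'$. Let $T$ be large, and put $r=Me^{-T/M}$. The constants in the $O$-terms below do not depend on $T$.

Choose $O(r^{-d})$ of the remaining points $s$, such that every other one is within distance $r$ of a chosen point. Consider a path with limit $s$, and let $s'$ be a chosen point within distance $r$ of $s$. For $t\ge T$, the path stays within $2r$ of $s'$. Also $|x(kT)-s|\le r^k$. Comparing the values of $p_{s'}$ at $x(T)$, $x(kT)$ and $s$, we find $p_{s'}(x(T))=O(Tr^k)$.

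The same bound holds at all points with $\dist(\cdot,x(T))\le r$, and these lie within $O(r)$ of $s'$. Using the lower bound on the second derivative, we see that all these points, for all our paths, lie in a set $E_T$ of measure $O(r^{-d}\sqrt{Tr^k})$.

Next, fix a finite $\varrho/4$-net in the ball $|u|\le2\varrho$. Suppose $\dist(x',x(t))\le\varrho/2$. By (E1) and (E2), some $u$ in the net satisfies $\dist(\phi_u(x'),x(t+\varrho/2))\le\varrho/2$. We iterate this, starting at $x(0)$, and use an $r/2$-net in the last step. Thus $x(0)$ is mapped into $E_T$ by one of $O(C_1^Tr^{-d})$ compositions of flows. Each of these is a diffeomorphism between open sets, with Jacobian at least a constant times $C_1^{-T}$. Here $C_1$ depends only on $\pi$.

The initial points therefore form a set of outer measure $O\big(C_1^{2T}r^{-2d}\sqrt{Tr^k}\big)$. If $k$ is large enough, this tends to $0$ as $T\to\infty$.
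\end{proof}

\subsection{The flow}
Fix $0<\eps_0\le1/2$ such that every normal element of norm at least $1/2$ has distance greater than $2\eps_0$ from the nilpotent cone. Call a subspace $\mf{q}\subset\g$ \emph{$\eps$-degenerate} if it contains a unit vector $a$, within distance $\eps$ of the nilpotent cone, such that $|B(a,b)|\le\eps|b|$ for all $b\in\mf{q}$. We need two facts about this notion.

First, if $w_1,\dots,w_{j-1}$ are normal, then $\h_j$ is not $\eps_0$-degenerate. Indeed, the $\l_j$-component of $a$ would have norm at most $\eps_0$, while its $\mf{c}_j$-component is normal.

Second, a subalgebra $\mf{q}\subset\g$ that is not $0$-degenerate is reductive. This is because $[\mf{q},\on{rad}\mf{q}]$ consists of nilpotent elements and is $B$-orthogonal to $\mf{q}$ \cite[\S 5]{Bo}.

Given $c\in(0,1)$, let $\ell(x)$ be the largest $\sigma_i(x)>0$ for which $\sigma_{i+1}\le c\,\sigma_i$ and $\mf{e}_i(x)$ is $\eps_0$-degenerate. Put $\ell(x)=0$ if there is no such index. On each leaf, $\ell$ is upper semicontinuous.

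\begin{lemma}\label{lem:unif}
There is $c>0$ such that, for small $\delta$, every regular point $x\in U_\delta$ outside the interior of $N$ admits a control $u$ and a number $\lambda>\ell(x)$ with
\begin{equation}\label{eq:descent}
|u|<1,\qquad|\a_x(u)|<\lambda,\qquad df(u)<-c\sqrt\lambda,
\end{equation}
and with $de(u)<0$ if $x\in\partial N$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $x_n\to0$, for constants $c_n\to0$. We may assume that $\kappa(x_n)\to z$, and $z$ is not normal. Let $j$ be as in Lemma \ref{lem:desc}.

If $\ell(x_n)=\sigma_i(x_n)$ along a subsequence, then $\mf{e}_i(x_n)$ converges to an $\eps_0$-degenerate member $\h_{j'}$ of the flag. So $j'>j$, and $\ell(x_n)=O(\lambda_j)$.

If $x_n\notin\partial N$, apply Lemma \ref{lem:desc} with $q=0$. If $x_n\in\partial N$, then $z$ is semisimple. In this case apply it with $t$ small, and with the $\xi_i\in\g_z$ used to define $e$. By \eqref{eq:gauss}, this gives $de(u_n)<0$. In either case, rescale $u_n$ by a constant and let $\lambda$ be a large multiple of $\lambda_j$. Then all the requirements hold for large $n$, a contradiction.
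\end{proof}

We fix this $c$, and will shrink $\delta$ further. On a regular leaf $L$, the conditions of the lemma are open. Using a partition of unity $\chi_\alpha$, we obtain a smooth control $W=\sum\chi_\alpha u_\alpha$ near $L\setminus\on{int}N$. Here each pair $(u_\alpha,\lambda_\alpha)$ satisfies \eqref{eq:descent} and $\lambda_\alpha>\ell$ on the support of $\chi_\alpha$, and $W$ points strictly into $N$ along $\partial N$. The control is bounded and $f$ decreases, so each trajectory exists until it reaches $N$.

\begin{proposition}\label{prop:flow}
For small $\delta$, on a regular leaf that is not null, every trajectory of $W$ reaches $N$ in finite time.
\end{proposition}
\begin{proof}
Let $x(t)$, $t\ge0$, be a trajectory that never reaches $N$. By \eqref{eq:descent},
\begin{equation}\label{eq:int}
\int_0^\infty\sum_\alpha\chi_\alpha\sqrt{\lambda_\alpha}\,dt<\infty .
\end{equation}
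The $\lambda_\alpha$ are bounded, by \eqref{eq:df}, and $|\dot x|\le\sum\chi_\alpha\lambda_\alpha$. So $x(t)$ converges to a point $s\in U_\delta$. Let $m$ be the rank of $\pi_s$. Below, $t$ is large, and $C_s$ denotes constants that may depend on the trajectory.
\medskip

\noindent{\bf The isotropy at the limit.}
The space $\g_s$ is not $\eps_0/2$-degenerate. This is clear if $m=0$ or $m=d$. In the other cases, degeneracy would give $\ell(x(t))\ge\sigma_m(s)/2$, contradicting \eqref{eq:int}.

Any limit of such isotropy algebras, as $s\to0$, is therefore a reductive subalgebra of $\g$. Semisimple subalgebras are stable under deformation of the ambient bracket \cite{PR}, and their representations are rigid. So, given $\eps_1>0$, the following holds for small $\delta$:
\begin{itemize}
\item $\g_s=\l\oplus\mf{r}$ is a sum of ideals, with $\l$ semisimple or zero;
\item the $\mf{r}$-component of the bracket of $\g_s$ has norm at most $\eps_1$;
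\item nilpotent unit vectors of $\l$ are within $\eps_1$ of the nilpotent cone of $\g$;
\item $\l$ has a nondegenerate invariant form $B_0$ such that $|B(a,b)-B_0(a,b_\l)|\le\eps_1|a||b|$ for $a\in\l$, $b\in\g_s$.
\end{itemize}
We use the coordinate $y$, with component $w$, for a large order $k$. The spaces $\mf{e}_m(x(t))$ converge to $\g_s$, and on them
\begin{equation}\label{eq:small}
\pi_{x(t)}=\langle y,[\cdot,\cdot]_s\rangle+o(|y|).
\end{equation}
\medskip

\noindent{\bf The transverse displacement.}
Let $g=\sum_{i>m}\sigma_i^{1/2}$. By \eqref{eq:lip}, there is $\lambda_0>0$ such that $dg(u_\alpha)\le-\frac c2\s\sqrt{\lambda_\alpha}$ whenever $\lambda_\alpha\le\lambda_0$. Call such indices $\alpha$ \emph{small}. Let $\chi(t)$ be the total weight of the other indices. It is integrable, by \eqref{eq:int}. In particular small indices occur, so the leaf has rank greater than $m$, and $y\neq0$.

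By \eqref{eq:df}, $|dg(u_\alpha)|\le Cg$ for all $\alpha$, where $C$ is independent of the trajectory. Hence $\sqrt{\lambda_\alpha}\le 2Cg/c$ for small $\alpha$. The function $\hat g=g\exp(C\int_t^\infty\chi)$ satisfies $\hat g/g\to1$ and
\begin{equation}\label{eq:ghat}
\frac{d\hat g}{dt}\le-\frac c2\sum_{\alpha\ \text{small}}\chi_\alpha\sqrt{\lambda_\alpha}.
\end{equation}
We have $|dy(u_\alpha)|\le2\lambda_\alpha$. Also $|dy(u_\alpha)|\le C_sg^2$, because the transverse Poisson structure is $O(\sigma_{m+1})$. Therefore
\[ |\dot y|\le-\frac{8C}{c^2}\,\hat g\,\frac{d\hat g}{dt}+C_s\chi\hat g^2 . \]
Integration from $t$ to $\infty$ gives $|y|\le C_2\sigma_{m+1}$, where $C_2$ is independent of the trajectory and of $\delta$. On the other hand, \eqref{eq:small} gives
\[ \sigma_{m+1}\le C_s|w|+\eps_1|y|+o(|y|). \]
Choose $\eps_1<\min(\eps_0,1/C_2)/2$. Then $\l\ne0$, and the quantities $|w|$, $|y|$ and $\hat g^2$ are comparable along the trajectory.
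\medskip

\noindent{\bf Exponential convergence.}
Let $P$ run through homogeneous generators of the invariant polynomials on $\l^*$. By \eqref{eq:cas},
\[ \Big|\frac{d}{dt}P(w)\Big|\le C_s\sum_\alpha\chi_\alpha\min(|y|^k,\lambda_\alpha)\le C_s|y|^{k/2}\sum_\alpha\chi_\alpha\sqrt{\lambda_\alpha}. \]
Since $\hat g$ decreases, \eqref{eq:int} gives $P(w)=O(|y|^{k/2})$. Take $k/2$ larger than all the degrees. Then every limit $\bar y$ of $y/|y|$ has an $\l$-component that corresponds, under $B_0$, to a nonzero nilpotent element $a\in\l$.

The kernel of $\langle\bar y,[\cdot,\cdot]_s\rangle$ contains $a$ and lies in $\l^a\oplus\mf{r}$. We have $B_0(a,\l^a)=0$, because $a\in[a,\l]$. So this kernel is $\eps_1$-degenerate. By \eqref{eq:small}, along the corresponding sequence of times, it is the limit of $\mf{e}_i(x(t))$ for an index $i$ with $\sigma_i$ comparable to $|y|$ and $\sigma_{i+1}=o(|y|)$.

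This applies to every limit $\bar y$, so $\ell(x(t))\ge|y|/C_s$ for all large $t$. Since $\lambda_\alpha>\ell$, \eqref{eq:ghat} gives $d\hat g/dt\le-(1-\chi)\hat g/C_s$. Thus $y(t)\to0$ exponentially. The curve with coordinates $(q,y)=(0,y(t))$ is an $A$-path with bounded control in the same leaf, and it converges exponentially to $s$. So the leaf is null.
\end{proof}

Since $W$ points strictly into $N$, the time at which a trajectory reaches $N$ depends continuously on its initial point. Together with Lemma \ref{lem:retr}, this proves:

\begin{proposition}\label{prop:deform}
For small $\delta$, let $L$ be a regular leaf of $U_\delta$ that is not null. Then every sphere in $L\cap U_{\delta/C_0}$ is freely homotopic in $L$ to a sphere in the core.
\end{proposition}

\section{Parallel transport and integrability}
It remains to show that the integral lattice does not shrink when it is transported back from the core. The paths involved can be arbitrarily long, so the differential equation alone does not give this.

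\begin{proposition}\label{prop:transport}
For small $\delta$, let $y\in U_\delta$ be regular, and let $\xi_0\in\k'\cap\g_y$. Then the parallel transport of $\xi_0$ along any $A$-path in $U_\delta$ has norm at least $|\xi_0|/2$.
\end{proposition}
\begin{proof}
Consider sequences $\delta_n\to0$, $y_n$ and $\xi_0^n\neq0$ as in the statement. We usually omit the index $n$. The action of $K'$ has finitely many orbit types, so we may assume that $\k'\cap\g_y$ is a fixed subspace.

Let $\tilde L$ be the universal cover of the leaf through $y$ in the open unit ball. Let $X\subset\tilde L$ be the component, containing the base point $y$, of the preimage of $U_\delta$. Then $\xi_0$ extends to a parallel section $\xi\colon\tilde L\to\g$, which is $K'$-equivariant by \eqref{eq:levi}. Put
\[ \ca{P}_\eps=\{x\in X\mid\ |\mu(\xi)|\le\eps|\xi|^2\ \text{ or }\ |\xi|\le|\xi_0|/2\}. \]
The proposition follows from this claim:
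\begin{itemize}
\item[$(*)$] After passing to a subsequence, there is $\eps>0$ such that $|\xi_0|/2<|\xi|<2|\xi_0|$ on $\ca{P}_\eps$.
\end{itemize}
We prove $(*)$ by induction on the dimension of a fixed subspace of $\k'\cap\g_y$ containing all the $\xi_0^n$.

After rescaling and passing to a subsequence, $\xi_0^n=\xi_0'+\xi_0''$. Here $\xi_0'$ is a fixed unit vector of the subspace, and $\xi_0''\perp\xi_0'$ tends to $0$. Let $\xi'$ and $\xi''$ be the parallel extensions. We may assume that $\xi''$ either vanishes for all $n$ or satisfies $(*)$. Define
\[ Z=\{x\in\tilde L\mid\xi'(x)\in\Ad_{K'}\xi_0'\},\qquad \ca{R}=\{x\in X\mid\dist(x,Z)<\tau,\ |\xi''(x)|<\tau\}, \]
where $\tau>0$ is small, depending only on $\xi_0'$. For large $n$, the open set $\ca{R}$ contains $y$, and the inequalities in $(*)$ hold on it.
\medskip

\noindent{\bf The boundary of $\ca{R}$ misses $\ca{P}_\eps$, for small $\eps$ and large $n$.}
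Otherwise there are points $x_n\in\partial\ca{R}$ at which $\xi',\xi''$ converge to commuting elements $a',a''$ with $a'+a''$ normal. Acting by $K'$, we may write $x_n=\phi_{u_n}(z_n)$, where $\xi'(z_n)=\xi_0'$ and $|u_n|\le3\tau$. We may also assume that $u_n\to u$. Then $a'=\Ad_g\xi_0'$ with $g=\exp(-u)$.

The eigenvalues of $\ad a''$ are small compared with the gaps between those of the semisimple operator $\ad a'$. So $\ad a'$ is a polynomial in $\ad(a'+a'')$, and both $a'$ and $a''$ are normal. If $a''\ne0$, then $(*)$ for $\xi''$ gives $|\xi''(x_n)|<2|\xi_0''|\to0$, which is absurd. Hence $a''=0$.

The center of $\k$ commutes with $\xi_0'$. So we can write $g=\exp(k)\exp(b)\exp(v)$, with small elements $k\in\k'$, $v\in\g^{\xi_0'}$, and $b\in\p$ orthogonal to $\g^{\xi_0'}$. If $b\ne0$, the function $t\mapsto|\Ad_{\exp tb}\xi_0'|^2$ is strictly convex. It is critical at $t=0$ and at $t=1$, by \eqref{eq:mu}. Hence $b=0$.

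By \eqref{eq:levi}, the path from $z_n$ with control $-v$, followed by control $-k$, stays in $Z$. Its lift in (E1) ends at $u+o(1)$. By (E2), $\dist(x_n,Z)\to0$. So $x_n\in\ca{R}$ for large $n$, a contradiction.
\medskip

\noindent{\bf The set $\ca{P}_\eps$ is path connected, for suitable small $\eps$ and large $n$.}
Choose $\eps$ such that $\eps^2$ is a regular value of $\psi(a)=|\mu(a)|^2$ on the unit sphere of $\g$. By \eqref{eq:mu}, the gradient of $\psi$ is four times the tangential part of $[\mu(a),a]$. So the action of $-\mu(a)$ strictly decreases $\psi$ on the level $\eps^2$.

Suppose that $x_n\in X$, $\kappa(x_n)\to z$ and $\xi/|\xi|\to a$, with $|\mu(a)|\ge\eps$. Then $a\in\h_{p+1}$ is not normal, so $z$ is not normal. Lemma \ref{lem:desc} applies with $\xi_1=a$, by \eqref{eq:next}. Taking $t$ small, and arguing as in Lemma \ref{lem:unif}, we obtain for large $n$ a bounded smooth control near the closure of $X\setminus\ca{P}_\eps$ with three properties:
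\begin{itemize}
\item it decreases $f$;
\item it decreases $\log|\xi|$ at a rate bounded away from zero;
\item it strictly decreases $\psi(\xi/|\xi|)$ where this equals $\eps^2$.
\end{itemize}
Its trajectories reach $\ca{P}_\eps$ in a finite time that depends continuously on the initial point. So $\ca{P}_\eps$ is a deformation retract of $X$.
\medskip

Since $y\in\ca{P}_\eps\cap\ca{R}$, the two statements give $\ca{P}_\eps\subset\ca{R}$. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a) and (b)]
Take $\delta$ small, and put $U=U_{\delta/C_0}$. By Proposition \ref{prop:null}, the regular points that are not null are dense in $U$. Let $x$ be such a point, and let $\xi\in\Lambda_x(U)$ be nonzero.

By Propositions \ref{prop:deform} and \ref{prop:core}, $\xi$ is the parallel transport, along a path in $U_\delta$, of a nonzero element $\xi_0\in\k'\cap\g_y$ with $\exp\xi_0=1$. The operator $\ad\xi_0$ is skew and nonzero, and its exponential is the identity. So it has an eigenvalue of modulus greater than $2$, and $|\xi_0|>2$. Proposition \ref{prop:transport} gives $|\xi|>1$.

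By Lemma \ref{lem:dense}, the cotangent Lie algebroid of $U$ is integrable. Its source-simply connected integration is a symplectic groupoid \cite{CF04}.
\end{proof}

\section{Non-integrable examples}
\begin{proof}[Proof of Theorem \ref{th:main}(c)]
Identify $\g^*$ with $\g$ by means of $B$, and let $\pi_{\rm lin}$ be the linear Poisson structure. Choose a $\theta$-stable Cartan subalgebra $\h$ containing a $3$-dimensional subspace $V$ that is $B$-orthogonal to $\h\cap\k'$. Let $V'$ be a complement of $V$ in $\h$, and let $H=Z_G(\h)$.

For $\lambda\in\h$, let $\omega_\lambda$ be the Kirillov--Kostant--Souriau $2$-form on $G/H$; it is linear in $\lambda$. We claim that $\omega_v$ is exact for $v\in V$. Indeed, the inclusion of $K/(K\cap H)$ in $G/H$ is a homotopy equivalence. The functional $B(v,\cdot)$ agrees on $\h\cap\k$ with a character of $\k$. Their difference defines an invariant $1$-form on $K/(K\cap H)$, which is a primitive of $\pm\omega_v$. So we can write $\omega_v=d\alpha_v$, with $\alpha_v$ linear in $v$.

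Let $D\subset\h$ be a small ball around a regular element $\lambda_0$, with points $\lambda_0+v+v'$. Then $G/H\times D$ is an open subset of $\g$, and compact subsets of $D$ have closed saturations. We take $D$ so small that the sets $G\cdot2^{-j}D$ are pairwise disjoint.

View $\alpha_v$ as a $1$-form $\alpha$ on $G/H\times D$, and put $\beta=\omega_{\lambda_0+v'}+d\alpha$. This $2$-form is closed on the level sets of $v'$. It restricts to $\omega_\lambda$ on $G/H\times\{\lambda\}$, and to zero on $\{eH\}\times D$.

Identify $V$ with $\mf{su}(2)^*$, and consider the Poisson structure
\[ \pi_D=h(|v|,v')\,\pi_{\mf{su}(2)}(v) \]
on $D$. Here $h$ is a smooth compactly supported function, chosen so that $|v|/h=1+(|v|-r_0)^2$ near a small sphere $\{|v|=r_0,\ v'=0\}$.

Take the product of the Dirac structure $T(G/H)$ with the graph of $\eps\pi_D$, and apply the gauge transformation by $\beta$. The result is a Dirac structure, since $\beta$ is closed on its leaves. It equals the graph of $\pi_{\rm lin}$ for $\eps=0$, and outside the saturation of the support of $h$ for all $\eps$. For small $\eps>0$, it therefore defines a Poisson structure $\pi_\eps$ on the closed unit ball of $\g$, and $\pi_\eps\to\pi_{\rm lin}$ in $C^\infty$ as $\eps\to0$.

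The spheres $\{eH\}\times\{|v|=r,\ v'=\text{const}\}$ near the chosen one lie in regular leaves of $\pi_\eps$. Their symplectic areas are a constant multiple of $1+(r-r_0)^2$. On regular leaves, the monodromy of a sphere is the transverse derivative of its area \cite{CF04}. These derivatives are nonzero for $r\neq r_0$, and tend to zero as $r\to r_0$. So no open set containing the chosen sphere is integrable.

Carry out this construction for each of the balls $2^{-j}D$. Choose the parameters so small that the resulting structures $\pi_j$ satisfy $\|\pi_j-\pi_{\rm lin}\|_{C^j}\le2^{-j}$. The differences $\pi_j-\pi_{\rm lin}$ have disjoint supports, and each vanishes near $0$. Hence
\[ \pi=\pi_{\rm lin}+\sum_j(\pi_j-\pi_{\rm lin}) \]
is a smooth Poisson structure, equal to $\pi_{\rm lin}$ to infinite order at $0$. Every neighborhood of $0$ contains one of the chosen spheres, and is therefore not integrable.
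\end{proof}

\begin{remarks}
\begin{enumerate}
\item Theorem \ref{th:main} also decides most Hermitian simple Lie algebras. Those of real rank one, $\mf{su}(n,1)$ with $n\ge1$, have $r_+=2$ and force integrability. Those of real rank at least three do not. If $\g$ has real rank two and is not of tube type, then the compact part of a maximally split Cartan subalgebra is not contained in $\k'$, so $r_-=3$. Hence $\mf{su}(n,2)$ with $n\ge3$, $\mf{so}^*(10)$ and $\mf{e}_{6(-14)}$ do not force integrability.
\item We leave open the range $r_-\le2<r_+$. Among simple Lie algebras, it consists of $\mf{so}(n,2)$ with $n\ge3$. Only Proposition \ref{prop:core} is missing in this range: the base of the core can have dimension greater than two.
\item We make no claim that the integrations are Hausdorff. The argument also does not cover general Lie algebroids with isotropy $\g$, since Proposition \ref{prop:null} uses the Casimir functions of the coadjoint representation.
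\end{enumerate}
\end{remarks}

\end{document}
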